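\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hQ}{\widehat{\mathcal Q}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dc}{\delta_\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{The possible speeds and limits of hereditary graph properties}
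\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth rates that a hereditary class of graphs can have above the factorial range, and the graph limits to which its uniformly random member can converge. For growth rates, two known restrictions, a monotonicity and a power saving, turn out to be the only ones. This holds for the logarithm of the speed, for its second-order term, and for uniform hypergraphs of entropy zero. The possible limits are exactly the mixtures of Tur\'an-type graphons whose diagonal blocks have uniformly bounded VC-dimension.

Speed and limit can be prescribed simultaneously, without changing the set of graph limits of the class. This gives a converse to the convergence theorem of Hatami, Janson and Szegedy.
\end{abstract}

\maketitle

\section{Introduction and results}

How many graphs of order $n$ does a hereditary class contain, and what does a typical one look like? Hatami, Janson and Szegedy \cite{HJS} tied both questions to the entropy of graphons. The largest entropy of a limit of the class gives the leading term of its growth, and if this maximum is attained only once, then a uniformly random graph from the class converges to the maximizer. When there are several maximizers, the theory does not say whether the random graph converges, or to what. For classes of entropy zero, every limit is a maximizer and the leading term vanishes. In this paper we treat the two inverse problems: which growth rates occur, and which limits occur?

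The first problem has a long history. By work of Scheinerman and Zito \cite{SZ}, Alekseev \cite{Alekseev}, Bollob\'as and Thomason \cite{BT95,BT97}, Balogh, Bollob\'as and Weinreich \cite{BBW00,BBW05}, and Alon, Balogh, Bollob\'as and Morris \cite{ABBM}, the number of labelled graphs follows one of a discrete list of patterns, except in the \emph{penultimate range} between $n^{(1+o(1))n}$ and $2^{n^{2-\eps}}$. In that range it may oscillate widely \cite{BBW01}. Laskowski and Terry \cite{LT} extended this picture to hypergraphs, and noted that a satisfactory formulation of the absence of further jumps was still missing. We give one, in the form of a necessary and sufficient condition. For hereditary languages, a characterization of this kind is due to Bell and Zelmanov \cite{BZ}.

The second problem has been studied one class at a time. Deterministic limits are known for permutation graphs and circle graphs \cite{BBFGP}, and the limit for cographs is random \cite{cographs,Stufler}. For string graphs, the example left open in \cite{HJS}, see \cite{JU,PRY}. We describe all limit distributions that can occur.

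Our classes are generated by sparse random graphs whose small subgraphs are very sparse. This idea appears in \cite{BBW01}, in the work of Hatami and Hatami \cite{HH}, and in that of Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii \cite{BDSZZ}. The last paper constructs monotone classes of speed $2^{O(nf(n))}$ for suitable submultiplicative $f$, and treats small and large subgraphs separately, as we do. To control a random graph one needs the count up to a factor $1+o(1)$, rather than up to a constant in the exponent. We obtain this by making the graphs added at order $n$ outnumber the induced subgraphs inherited from all larger orders together.

\subsection{Preliminaries}
We write $\log$ for $\log_2$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$. For a graph class $\cQ$, let $\cQ_n$ and $\cQ_n^L$ be its sets of unlabelled and labelled graphs of order $n$. The function $|\cQ_n^L|$ is the \emph{speed} of $\cQ$. A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{proper} if it omits some graph. All hereditary classes are assumed to be infinite.

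We use the standard theory of graph limits \cite{Lovasz}, with cut distance $\dc$ and $W$-random graphs $G(n,W)$. The entropy of a graphon is $\Ent(W)=\iint h(W)$, where $h$ is the binary entropy function. Let $\hQ$ be the set of limits of sequences in $\cQ$ whose orders tend to infinity, and let $\hQ^*\subseteq\hQ$ be the set of those of maximum entropy.

Divide $[0,1]$ into equal intervals $I_1,\dots,I_r$. Let $R_r$ be the set of graphons that equal $\frac12$ on $I_i\times I_j$ for $i\ne j$ and are $\{0,1\}$-valued on each $I_i\times I_i$. The restrictions to these $r$ squares, rescaled to graphons, are the \emph{diagonal blocks}. We need three facts from \cite[Theorems 1.1 and 1.9, Lemmas 3.2 and 3.3]{HJS}.
\begin{itemize}
\item[(A)] For every infinite class $\cP$, the entropy attains its maximum on $\widehat\cP$, and $\limsup_n\log|\cP^L_n|/\binom n2\le\max_{\widehat\cP}\Ent$.
\item[(B)] For every proper hereditary class $\cQ$ there is an integer $r\ge1$, its \emph{colouring number}, with $\lim_n\log|\cQ_n^L|/\binom n2=\max_{\hQ}\Ent=1-\frac1r$. The set $\hQ^*$ is compact and consists of the limits in $\hQ$ that have a representative in $R_r$.
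\item[(C)] If $\cQ$ is hereditary, then $W\in\hQ$ if and only if $G(n,W)\in\cQ$ almost surely for every $n$.
\end{itemize}

\subsection{Possible speeds}
The \emph{excess} of a hereditary class of colouring number $r$ is
\[
\xi_\cQ(n):=\log|\cQ_n^L|-\Bigl(1-\frac1r\Bigr)\binom n2 .
\]
For $r=1$, which includes the penultimate range, this is the logarithm of the speed. Call a non-negative sequence $(q_n)$ \emph{admissible} if it is eventually non-increasing and $q_n=O(n^{-\eps})$ for some $\eps>0$.

The ratio $\log|\cQ_n^L|/\binom n2$ is non-increasing \cite{BT95}, and $\xi_\cQ(n)=O(n^{2-\eps})$ for some $\eps>0$ \cite[Theorem 1]{ABBM}. Hence
\begin{equation}\label{nec}
\xi_\cQ(n)\Big/\binom n2\quad\text{is admissible.}
\end{equation}
Our first theorem says that there is no other restriction.

\begin{theorem}\label{Tspeed}
Let $r\ge1$ be an integer and let $f$ be a positive function on $\mathbb N$.
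\begin{enumerate}
\item Suppose that $f(n)/(n\log n)\to\infty$. There is a hereditary class of colouring number $r$ with $\xi_\cQ\sim f$ if and only if $f(n)\sim q_n\binom n2$ for some admissible $(q_n)$.
\item Suppose that $f(n)=\Omega(n\log n)$. Then the same equivalence holds with $\asymp$ in place of $\sim$.
\item Let $M_n$ be positive integers and put $g(n):=\log M_n-t(n)$, where $t(n)$ is the number of edges of the $r$-partite Tur\'an graph. Suppose that $g(n)/(n\log n)\to\infty$ and that $g(n)/n^{2-\delta}$ is eventually non-increasing for some $\delta\in(0,1)$. Then there is a hereditary class with $|\cQ_n|=M_n$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Together with \cite{SZ}, part (ii) completes the list of orders of growth of $\log|\cQ_n^L|$. This function is bounded, or has order $\log n$, $n$, $n^2$, or $q_nn^2$ with $(q_n)$ admissible and $q_n=\Omega(\log n/n)$. Every one of these possibilities occurs.

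The growth hypothesis in (i) cannot be dropped, since no class has speed $n^{(3/5+o(1))n}$ \cite{BBW00}. We do not determine the possible constants when $f(n)/(n\log n)$ does not tend to infinity.
\end{remark}

There is a corresponding result for $k$-uniform hypergraphs. Families of forbidden subhypergraphs are allowed to be infinite or empty.

\begin{theorem}\label{Thyper}
Let $k\ge2$ and suppose that $f(n)/(n\log n)\to\infty$. There is a hereditary class of $k$-uniform hypergraphs with $\log|\cQ_n^L|\sim f(n)$ if and only if $f(n)\sim q_n\binom nk$, where either $(q_n)$ is admissible, or $q_n$ is a positive constant equal to the Tur\'an density of a family of $k$-uniform hypergraphs.
\end{theorem}

Here the necessity, and the case of constant $q_n$, follow quickly from \cite{BT95,DN,Ishigami,Terry}. The new assertion is that all admissible sequences occur.

\subsection{Possible limits}
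A set $X$ of vertices in a graph is \emph{shattered} if every subset of $X$ has the form $N(v)\cap X$ with $v\notin X$. The graph has \emph{VC-dimension at most $d$} if no set of $d+1$ vertices is shattered. A $\{0,1\}$-valued graphon $U$ has VC-dimension at most $d$ if $G(n,U)$ almost surely does, for every $n$. Such graphons were studied by Lov\'asz and Szegedy \cite{LS}.

Let $R_{r,d}$ be the set of graph limits represented by a graphon in $R_r$ whose diagonal blocks all have VC-dimension at most $d$.

\begin{theorem}\label{Tlimit}
For a Borel probability measure $\mu$ on the space of graph limits, the following are equivalent.
\begin{enumerate}
\item For some proper hereditary class $\cQ$, the uniformly random element of $\cQ_n^L$ converges in distribution to $\mu$.
\item For some proper hereditary class $\cQ$, the uniformly random element of $\cQ_n$ converges in distribution to $\mu$.
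\item $\supp\mu\subseteq R_{r,d}$ for some finite $r$ and $d$.
\end{enumerate}
\end{theorem}

The class of all graphs contributes one more limit, the constant $\frac12$. In particular, a $\{0,1\}$-valued graphon is the limit of the uniformly random graphs of some hereditary class if and only if its VC-dimension is finite.

Theorems \ref{Tspeed} and \ref{Tlimit} come from one construction, which prescribes speed and limit together. Let $\mu_n$ be probability measures on the space of graph limits. We say that random graphs $G_n$ \emph{follow} $(\mu_n)$ if they can be coupled with random graph limits $\Gamma_n$ of law $\mu_n$ so that $\dc(G_n,\Gamma_n)\to0$ in probability.

\begin{theorem}\label{Tmain}
Let $\cA$ be a proper hereditary class, and let $(q_n)$ be admissible with $\xi_\cA(n)\le q_n\binom n2$ for large $n$. Let $\mu_1,\mu_2,\dots$ be arbitrary Borel probability measures on $\hA^*$. Then there is a hereditary class $\cQ\supseteq\cA$ such that
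\begin{enumerate}
\item $\hQ=\hA$;
\item for large $n$,
\[
0\le \xi_\cQ(n)-q_n\binom n2=O\Bigl(\sqrt{q_nn^3\log n}+n\log n\Bigr);
\]
\item the uniformly random elements of $\cQ_n^L$, and those of $\cQ_n$, follow $(\mu_n)$.
\end{enumerate}
\end{theorem}

By \eqref{nec} one may always take $q_n=\xi_\cA(n)/\binom n2$. No relation between $\mu_n$ and $\mu_{n+1}$ is required. We obtain a converse to \cite[Theorem 1.6]{HJS}.

\begin{corollary}\label{Cconv}
Let $\cA$ be a proper hereditary class. The uniformly random graph converges in distribution for every hereditary class $\cQ$ with $\hQ=\hA$ if and only if $\hA^*$ is a single point.
\end{corollary}

\begin{remark}
Up to lower-order terms, the hypotheses of Theorem \ref{Tmain} are necessary: see \eqref{nec} and Lemma \ref{Lconc}, and note that $\cQ\supseteq\cA$ and $\hQ=\hA$ force $\xi_\cQ\ge\xi_\cA$. The classes we construct generally have infinitely many minimal forbidden induced subgraphs, and we make no claim about classes with finitely many.
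\end{remark}

\section{Examples}

\begin{example}[Prescribed speeds]
By Theorem \ref{Tspeed}(iii), some hereditary class has exactly $\lfloor 2^{n^{3/2}}\rfloor$ unlabelled graphs of order $n$ for all large $n$.

For an oscillating example, let $f_b(n)=n^{3/2+b\sin u}$, where $u=\ln\ln n$ and $0\le b<\frac12$. The derivative of $\ln f_b$ with respect to $\ln n$ is $\frac32+b(\sin u+\cos u)$. If $b\le\sqrt2/4$, this never exceeds $2$, so some class has $\log|\cQ_n^L|\sim f_b(n)$. If $b>\sqrt2/4$, then $f_b(n)/n^2$ increases by unbounded factors. No class then has $\log|\cQ_n^L|\asymp f_b(n)$, although $f_b$ stays inside the penultimate range.
\end{example}

\begin{example}[Complete bipartite graphs]
Let $\cA$ consist of the complete bipartite graphs and the edgeless graphs. Its limits are the complete bipartite graphons with parts of measures $a$ and $1-a$, and all of them have entropy zero. The uniformly random labelled graph converges to the one with $a=\frac12$.

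Theorem \ref{Tmain} with $q_n=4/n$ gives classes of speed $2^{O(n\log n)}$, with the same limits, in which $a$ has any prescribed limit distribution. We may also have $a=\frac13$ for even $n$ and $a=0$ for odd $n$.
\end{example}

\begin{example}[Geometric graphs]
The intersection graphs of unit balls in $\mathbb R^k$ form a class of speed $2^{O(n\log n)}$, by Warren's theorem \cite{Warren}. Hence, for every probability measure on $\mathbb R^k$, the graphon $\mathbf 1[\|x-y\|\le2]$ is the limit of the uniformly random graphs of some hereditary class of speed $2^{O(n\log n)}$.

In contrast, consider the bipartite graphon in which one side carries an integer $i\ge1$, chosen with probability $2^{-i}$, the other side carries an infinite sequence of fair bits, and adjacency is given by the $i$th bit. It has entropy zero and infinite VC-dimension, so it is not such a limit for any hereditary class.
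\end{example}

\begin{example}[String graphs]
String graphs have a one-parameter family $W_a^{**}$ of limits of maximum entropy \cite[Example 2.4]{HJS}. For each $a$, Theorem \ref{Tmain} gives a hereditary class that contains all string graphs, has exactly the same graph limits, and whose random member converges to $W_a^{**}$. So the typical string graph, determined in \cite{PRY}, cannot be identified from the set of string graph limits alone.
\end{example}

\section{Some auxiliary facts}

Fix $r$. As above, $t(n)$ is the largest number of edges in an $r$-partite graph of order $n$. Put $s(n):=\binom n2-t(n)$. Then $s(n)\sim n^2/(2r)$, and
\begin{equation}\label{turan}
0\le t(n)-\Bigl(1-\frac1r\Bigr)\binom n2\le n,\qquad s(n+1)-s(n)=\lfloor n/r\rfloor .
\end{equation}
If $X$ is a sum of independent indicators with $\E X\le\lambda$, the inequalities of Bernstein and Chernoff give, for $x>0$,
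\begin{equation}\label{tail}
\PP\bigl(|X-\E X|\ge\sqrt{2\lambda x}+x\bigr)\le2e^{-x},\qquad
\PP\bigl(X\le\tfrac12\E X\bigr)\le e^{-\E X/8}.
\end{equation}

The next lemma is implicit in the proof of \cite[Theorem 1.6]{HJS}.

\begin{lemma}\label{Lconc}
Let $\cQ$ be a proper hereditary class, and let $G_n$ be uniformly random in $\cQ_n^L$ or in $\cQ_n$. Then $\dc(G_n,\hQ^*)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\cP$ consist of the graphs in $\cQ$ at distance at least $\delta>0$ from $\hQ^*$. We may assume that $\cP$ is infinite. Since $\widehat\cP\subseteq\hQ\setminus\hQ^*$, facts (A) and (B) give $|\cP_n^L|\le2^{-cn^2}|\cQ_n^L|$ for some $c>0$ and all large $n$. Passing to unlabelled graphs costs at most a factor $n!$.
\end{proof}

Let $\cV_{r,d}$ be the hereditary class of graphs whose vertex set can be divided into $r$ parts, each inducing a graph of VC-dimension at most $d$.

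\begin{lemma}\label{LVC}
\begin{enumerate}
\item If $\cQ$ is hereditary with colouring number $r$, then $\hQ^*\subseteq R_{r,d}$ for some $d$.
\item The class $\cV_{r,d}$ has colouring number $r$, and $R_{r,d}\subseteq\widehat\cV_{r,d}^{\,*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Suppose not, and let $\ell\ge1$. By (B), some $W\in R_r$ lying in $\hQ$ has a diagonal block $U$ such that a sample from $U$ has, with positive probability, a shattered set of size $2\ell$. Such a sample contains every $\ell\times\ell$ zero-one matrix as the adjacency matrix between two disjoint ordered vertex sets. Indeed, use $\ell$ of the shattered vertices as columns, and the other $\ell$ to ensure that the rows are realized by distinct vertices. So $G(2\ell,U)$ takes at least $2^{\ell^2}$ values with positive probability.

Take any of these graphs, add a fixed possible sample of order $\ell$ from each of the other $r-1$ blocks, and choose the edges between different blocks arbitrarily. The result is a possible value of $G((r+1)\ell,W)$, so it lies in $\cQ$ by (C). Therefore
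\[
\log|\cQ^L_{(r+1)\ell}|\ge\Bigl(1+2(r-1)+\binom{r-1}2\Bigr)\ell^2=\binom{r+1}2\ell^2 .
\]
Letting $\ell\to\infty$ gives entropy at least $1-\frac1{r+1}$, contrary to (B).

(ii). There are $2^{o(n^2)}$ labelled graphs of order $n$ and VC-dimension at most $d$ \cite[Theorem 2]{ABBM}. So the speed of $\cV_{r,d}$ is at most $r^n2^{t(n)+o(n^2)}$. It is at least $2^{t(n)}$, because the class contains all $r$-partite graphs. Thus the colouring number is $r$. Every limit in $R_{r,d}$ has entropy $1-\frac1r$, and belongs to $\widehat\cV_{r,d}$ by (C).
\end{proof}

\section{Cubes of graphs and their induced subgraphs}\label{Scubes}

Throughout this section, $\cA$ is a hereditary class of colouring number $r$, and $\eps\in(0,1)$. Put
\[
L:=4/\eps,\qquad D:=\lceil5L\rceil,\qquad K:=1300r/\eps,\qquad \eta(x):=\sqrt{\log x/x}.
\]
We fix a sequence $(p_n)$, write $a_n:=\sqrt{p_n}-K\eta(n)$, and assume that for all large $n$
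\begin{equation}\label{hyp}
p_n\le n^{-\eps},\qquad 0\le a_{n+1}\le a_n,\qquad \xi_\cA(n)\le\frac{a_n^2}r\binom n2 .
\end{equation}
It follows that $(p_n)$ is eventually non-increasing, and that
\begin{equation}\label{plow}
p_n\ge a_n^2+K^2\,\frac{\log n}n .
\end{equation}
The term $K\eta(n)$ forces $p_n$ to decrease at a definite rate. This will pay for the fluctuations of a random graph, even when a single vertex is deleted. Define
\[
\varphi(n):=t(n)+\lceil p_ns(n)\rceil .
\]
Since $t(n)+p_ns(n)=p_n\binom n2+(1-p_n)t(n)$, we get from \eqref{turan}
\begin{equation}\label{phi}
0\le\varphi(n)-\Bigl(1-\frac1r+\frac{p_n}r\Bigr)\binom n2\le n+1 .
\end{equation}

We identify a graph on $[N]$ with its edge set. Let $T_N$ be the Tur\'an graph on $[N]$, with parts $V_1,\dots,V_r$. We first add a sparse graph to it. Property (iii) below is a form of the robust asymmetry of random graphs; compare \cite{KSV}.

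\begin{lemma}\label{Lhost}
For every large $N$ there is a graph $\Lambda_N$ on $[N]$, edge-disjoint from $T_N$, such that $F_N:=T_N\cup\Lambda_N$ has exactly $\varphi(N)$ edges and the following hold.
\begin{enumerate}
\item If $S\subset[N]$ has size $m$, where $1\le m<N$, and $j:=\min(m,N-m)$, then
\[
e(F_N[S])\le t(m)+p_Ns(m)+7j\bigl(\sqrt{p_Nm\log N}+\log N\bigr).
\]
\item If $|S|\le N^{1/L}$, then $e(\Lambda_N[S])\le D|S|$.
\item If a permutation $\sigma$ of $[N]$ moves exactly $j\ge2$ vertices, then $|F_N\setminus\sigma F_N|\ge3j\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p_N$ and $s=s(N)$, and let $\bar p:=\lceil ps\rceil/s$. Then $p\le\bar p\le p+1/s\le2p$. Put each of the $s$ pairs outside $T_N$ into $\Lambda_N$ independently with probability $\bar p$.

Let $\mathcal E$ be the event that $e(\Lambda_N)=\bar ps$. An integer mean of a binomial variable is also its mode, so $\PP(\mathcal E)\ge1/(s+1)\ge N^{-2}$. It suffices to show that, for each of (i)--(iii), the probability that $\mathcal E$ holds and the property fails is $O(N^{-4})$. We use repeatedly that $e^{-4j\log N}\le N^{-5j}$.

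(i). Let $c:=e(T_N[S])\le t(m)$. Then
\[
\E\,e(F_N[S])=c+\bar p\Bigl(\binom m2-c\Bigr)\le t(m)+\bar ps(m)\le t(m)+ps(m)+1 .
\]
If $m\le N/2$, let $X:=e(\Lambda_N[S])$. Otherwise let $X$ be the number of edges of $\Lambda_N$ not contained in $S$. In both cases $\E X\le4pjm$, and on $\mathcal E$ the deviation of $e(F_N[S])$ from its mean is $\pm(X-\E X)$. By \eqref{tail} with $x=4j\log N$,
\[
|X-\E X|\le6j\bigl(\sqrt{pm\log N}+\log N\bigr)
\]
except with probability $2N^{-5j}$. There are at most $2N^j$ sets $S$ for each $j\ge1$, and the union bound finishes this case.

(ii). A given set of size $m\le N^{\eps/4}$ spans at least $Dm$ edges of $\Lambda_N$ with probability at most
\[
(m^2\bar p)^{Dm}\le(2N^{-\eps/2})^{Dm}\le N^{-\eps Dm/4}\le N^{-5m}.
\]
There are at most $N^m$ such sets.

(iii). Each moved vertex lies in at least $N/r-2$ pairs outside $T_N$, and $\sigma$ fixes at most one of them. So at least $j(N/r-3)/2$ pairs $e\notin T_N$ satisfy $\sigma e\ne e$. Greedily select a third of them so that the sets $\{e,\sigma e\}$ are pairwise disjoint. This is possible because selecting $e$ excludes only $\sigma e$ and $\sigma^{-1}e$.

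For a selected $e$, the probability that exactly one of $e$ and $\sigma e$ lies in $F_N$ is $2\bar p(1-\bar p)$ or $1-\bar p$, hence at least $p$. These events are independent, and each puts its own pair $\sigma e$ in $F_N\triangle\sigma F_N$. By \eqref{plow}, the expected number that occur is at least $pjN/(7r)\ge32j\log N$. So \eqref{tail} gives $|F_N\triangle\sigma F_N|\ge16j\log N$, except with probability $N^{-5j}$. Half of this symmetric difference is $F_N\setminus\sigma F_N$. Finally, at most $N^j$ permutations move exactly $j$ vertices.
\end{proof}

Fix such graphs $F_N$. For a graph $B$ on $[N]$, the \emph{cube} $\cC(B)$ is the set of the $2^{\varphi(N)}$ graphs on $[N]$ that agree with $B$ on all pairs outside $F_N$.

\begin{lemma}\label{Lrigid}
For every $B$, all but a fraction $O(N^{-4})$ of the graphs in $\cC(B)$ have no non-trivial automorphism and are isomorphic to no other member of $\cC(B)$.
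\end{lemma}

\begin{proof}
Let $G$ be uniform in $\cC(B)$. If $G$ is exceptional, then $\sigma^{-1}G\in\cC(B)$ for some permutation $\sigma$ other than the identity. This event prescribes the state in $G$ of every pair in $F_N\setminus\sigma F_N$. If $\sigma$ moves $j$ vertices, its probability is at most $N^{-3j}$, by Lemma \ref{Lhost}(iii). Summing over $\sigma$ gives at most $\sum_{j\ge2}N^{-2j}$.
\end{proof}

Call $B$ a \emph{base} if every graph that agrees with $B$ outside $T_N$ belongs to $\cA$.

\begin{lemma}\label{Lbase}
Let $\Gamma\in\hA^*$ and $\delta>0$. For every large $N$ there is a base $B$ on $[N]$ such that all but a fraction $\delta$ of the graphs in $\cC(B)$ are within cut distance $\delta$ of $\Gamma$.
\end{lemma}

\begin{proof}
Represent $\Gamma$ by $W\in R_r$. Let $G'$ be $G(N,W)$ conditioned on the event that the sample point of every $v\in V_i$ lies in $I_i$, for all $i$. The unconditioned sample has $N/r+o(N)$ points in each $I_i$, with high probability. So $G'$ and $G(N,W)$ can be coupled to share, up to isomorphism, an induced subgraph on $N-o(N)$ vertices. Hence $G'\to\Gamma$ in probability.

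The states in $G'$ of the pairs of $T_N$ are fair coins, independent of each other and of $G'\setminus T_N$. By (C), every value that $G'\setminus T_N$ takes with positive probability is therefore a base. For large $N$ we can choose such a value $B$ for which $\dc(G',\Gamma)>\delta/2$ has conditional probability at most $\delta$. Resampling the pairs of $\Lambda_N$ by fair coins now gives a uniform element of $\cC(B)$. This changes only $o(N^2)$ pairs.
\end{proof}

Next comes the key estimate. The proper induced subgraphs of all the cubes together are few compared with a single cube of the relevant order.

\begin{lemma}\label{Lshadow}
For each large $N$, choose at most $N$ bases on $[N]$. Let $\cB$ consist of $\cA$ and all proper induced subgraphs of members of the corresponding cubes. Then $\cB$ is hereditary, and for all large $m$,
\[
|\cB_m|\le2^{\varphi(m)}/m^2 .
\]
\end{lemma}

\begin{proof}
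Heredity is clear. Let $G\in\cC(B)$, where $B$ is a base on $[N]$. Resetting the pairs of $\Lambda_N$ to their states in $B$ turns $G$ into a member of $\cA$. Thus, for every $S\subseteq[N]$,
\begin{equation}\label{close}
\text{$G[S]$ differs from a member of $\cA$ in at most $e(\Lambda_N[S])$ pairs.}
\end{equation}
We count the graphs $G[S]$ with $|S|=m<N$ in two ranges of $N$.

First let $N\ge m^L$. By \eqref{close} and Lemma \ref{Lhost}(ii), all these $N$ together, along with $\cA_m$ itself, contribute at most $|\cA_m^L|\,m^{2Dm}$ graphs. By \eqref{hyp}, \eqref{plow} and \eqref{phi},
\[
\varphi(m)-\log|\cA_m^L|\ge\frac{K^2\log m}{rm}\binom m2\ge\frac{K^2}{4r}\,m\log m\ge(2D+3)m\log m .
\]
So the contribution is at most $2^{\varphi(m)}m^{-3}$.

Now fix $N$ with $m<N<m^L$. Put
\[
j:=\min(m,N-m),\qquad \Delta:=j\sqrt{p_mm\log m}.
\]
Then $\Delta\ge j\log m$ by \eqref{plow}. Also $\log N\le L\log m$ and $p_N\le p_m$. There are at most $N^{j+1}\le2^{2L\Delta}$ choices of the base and of $S$. Each gives at most $2^{e(F_N[S])}$ graphs, and Lemma \ref{Lhost}(i) shows that
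\[
e(F_N[S])\le t(m)+p_Ns(m)+14L\Delta .
\]
Hence the logarithm of the number of graphs coming from this $N$ is at most
\begin{equation}\label{oneN}
\varphi(m)-(p_m-p_N)s(m)+16L\Delta .
\end{equation}

For large $m$, the function $\eta$ is decreasing on $[m,\infty)$, and for $m\le x\le2m$
\[
-\eta'(x)=\frac{\eta(x)}{2x}\Bigl(1-\frac1{\ln x}\Bigr)\ge\frac{\eta(m)}{6m}.
\]
Since $a_N\le a_m$ and $m+j\le\min(N,2m)$, it follows that
\[
\sqrt{p_m}-\sqrt{p_N}\ge K\bigl(\eta(m)-\eta(m+j)\bigr)\ge\frac{Kj\eta(m)}{6m}.
\]
Using $s(m)\ge m^2/(3r)$, we obtain
\[
(p_m-p_N)s(m)\ge\sqrt{p_m}\cdot\frac{Kj\eta(m)}{6m}\cdot\frac{m^2}{3r}=\frac{K}{18r}\,\Delta\ge18L\Delta .
\]
Thus \eqref{oneN} is at most $\varphi(m)-2L\log m$. There are fewer than $m^L$ values of $N$ in this range, so together they contribute at most $2^{\varphi(m)}m^{-L}\le2^{\varphi(m)}m^{-4}$ graphs. Adding the two ranges proves the lemma.
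\end{proof}

We can now assemble the class.

\begin{lemma}\label{Lmain}
Assume \eqref{hyp}. Let $\mu_n$ be Borel probability measures on $\hA^*$, and let $M_n$ be integers with
\[
2^{\varphi(n)}/n\le M_n\le2^{\varphi(n)-1}
\]
for large $n$. Then there is a hereditary class $\cQ\supseteq\cA$ with $\hQ=\hA$ such that $|\cQ_n|=M_n$ for large $n$ and $|\cQ_n^L|\sim n!\,M_n$. The uniformly random elements of $\cQ_n^L$ and of $\cQ_n$ follow $(\mu_n)$.
\end{lemma}

\begin{proof}
Since $\hA^*$ is compact, it contains a finite $\delta$-net for every $\delta>0$. Let $\delta_n\to0$ so slowly that, for large $n$, there is a $\delta_n$-net $\cN_n$ with at most $n$ points, and Lemma \ref{Lbase} applies with $N=n$ and $\delta=\delta_n$ to every $\Gamma\in\cN_n$. Let $\cC_{n,\Gamma}$ be the resulting cubes, and let $\cB$ be the class that Lemma \ref{Lshadow} associates with them. Then $|\cB_n|\le M_n/n$ for large $n$.

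Call an unlabelled graph \emph{good for $\Gamma$} if it has a copy in $\cC_{n,\Gamma}$, has no non-trivial automorphism, and is within cut distance $\delta_n$ of $\Gamma$. By Lemmas \ref{Lrigid} and \ref{Lbase}, for large $n$ each $\Gamma\in\cN_n$ has at least $2^{\varphi(n)-1}\ge M_n$ good graphs.

Round $\mu_n$ to the nearest point of $\cN_n$, breaking ties in a fixed order, and let $w_\Gamma$ be the resulting weights. Choose non-negative integers $m_\Gamma$ with
\[
\sum_{\Gamma\in\cN_n}m_\Gamma=M_n-|\cB_n|,\qquad \bigl|m_\Gamma-w_\Gamma(M_n-|\cB_n|)\bigr|\le1 .
\]
For each $\Gamma$ in turn, select $m_\Gamma$ graphs that are good for $\Gamma$, lie outside $\cB_n$, and have not been selected before. This is possible because $|\cB_n|+\sum_\Gamma m_\Gamma=M_n$.

Let $\cQ$ consist of $\cB$ and all the selected graphs. Every proper induced subgraph of a selected graph lies in $\cB$, so $\cQ$ is hereditary. By construction $|\cQ_n|=M_n$ for large $n$.

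Each selected graph has exactly $n!$ labellings, so $|\cQ_n^L|=(1-O(1/n))\,n!\,M_n$. In both the labelled and the unlabelled model, the probabilities that the random graph was selected for the various $\Gamma$ differ from the weights $w_\Gamma$ by $O(1/n+n/M_n)=o(1)$ in total. We can therefore couple it with a graph limit of law $\mu_n$ so that their distance is at most $2\delta_n$ with probability $1-o(1)$.

It remains to prove that $\hQ\subseteq\hA$. Let $S\subseteq[N]$ have large size $m$, and put $m':=\lfloor m^{1/L}\rfloor$. Averaging Lemma \ref{Lhost}(ii) over the $m'$-subsets of $S$ shows that $\Lambda_N[S]$ has edge density at most $2D/(m'-1)$. By \eqref{close}, every graph in $\cQ_m$ thus differs from a member of $\cA_m$ in $o(m^2)$ pairs, uniformly. Hence $\cQ$ has no new limits.
\end{proof}

\section{Proofs of Theorems \ref{Tspeed}, \ref{Tlimit} and \ref{Tmain}}

\begin{proof}[Proof of Theorem \ref{Tmain}]
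Let $r$ be the colouring number of $\cA$, and choose $\eps\in(0,1)$ with $q_n=o(n^{-\eps})$. Put
\[
p_n:=\bigl(\sqrt{rq_n}+K\eta(n)\bigr)^2 .
\]
Then $a_n^2=rq_n$, and \eqref{hyp} holds. Apply Lemma \ref{Lmain} with $M_n=2^{\varphi(n)-1}$. This gives (i) and (iii). By (i) and (B), the class $\cQ$ has colouring number $r$. So \eqref{phi} yields
\[
\xi_\cQ(n)=\frac{p_n}r\binom n2+\log n!+O(n).
\]
Since $0\le p_n/r-q_n=O\bigl(\sqrt{q_n}\,\eta(n)+\eta(n)^2\bigr)$, part (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tspeed}]
The necessity in (i) and (ii) is \eqref{nec}. For the constructions, let $\cA$ be the class of $r$-partite graphs. Its speed lies between $2^{t(n)}$ and $r^n2^{t(n)}$, so it has colouring number $r$ and $\xi_\cA(n)=O(n)$.

In (i) and (ii) we have $q_n\binom n2=\Omega(n\log n)$, so Theorem \ref{Tmain} applies. Its error term is $O\bigl(\sqrt{f(n)\,n\log n}+n\log n\bigr)$. This is $o(f(n))$ in case (i). In case (ii) it is $O(f(n))$ and non-negative. Both parts follow.

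For (iii), take $\eps:=\delta/2$ and $p_n:=(g(n)+2)/s(n)$. Then $p_n=O(n^{-\delta})$ and $\sqrt{p_n}/\eta(n)\to\infty$. By \eqref{turan},
\[
\frac{p_{n+1}}{p_n}\le\Bigl(1+\frac1n\Bigr)^{2-\delta}\frac{s(n)}{s(n+1)}=1-\frac{\delta+o(1)}n .
\]
Hence, for large $n$,
\[
\sqrt{p_n}-\sqrt{p_{n+1}}\ge\frac{\delta\sqrt{p_n}}{3n}\ge\frac{K\eta(n)}n\ge K\bigl(\eta(n)-\eta(n+1)\bigr).
\]
So $(a_n)$ is eventually positive and non-increasing. Moreover $\frac{a_n^2}r\binom n2\sim g(n)$, which eventually exceeds $\xi_\cA(n)$. Thus \eqref{hyp} holds. Finally, $\varphi(n)=t(n)+\lceil g(n)+2\rceil$, so $2^{\varphi(n)-3}\le M_n\le2^{\varphi(n)-2}$. Now apply Lemma \ref{Lmain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlimit}]
Suppose that (i) or (ii) holds. The set $\hQ^*$ is closed, so Lemma \ref{Lconc} gives $\supp\mu\subseteq\hQ^*$. Then Lemma \ref{LVC}(i) gives (iii).

Conversely, assume (iii), and let $\cA:=\cV_{r,d}$. By Lemma \ref{LVC}(ii), $\mu$ is a measure on $\hA^*$. Apply Theorem \ref{Tmain} with $\mu_n=\mu$ and $q_n=\xi_\cA(n)/\binom n2$. The resulting class is proper, since it has the same limits as $\cA$, and it satisfies both (i) and (ii).
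\end{proof}

\begin{proof}[Proof of Corollary \ref{Cconv}]
If $\hA^*$ is a single point, use Lemma \ref{Lconc}. Otherwise, apply Theorem \ref{Tmain} with $\mu_n$ alternating between two distinct point masses.
\end{proof}

\section{Proof of Theorem \ref{Thyper}}

We quote three results about a hereditary class $\cQ$ of $k$-uniform hypergraphs.
\begin{itemize}
\item The sequence $\log|\cQ_n^L|/\binom nk$ is non-increasing \cite{BT95}.
\item If its limit is zero, then $\log|\cQ_n^L|=O(n^{k-\eps})$ for some $\eps>0$ \cite{Terry}.
\item Call $F\subseteq\binom{[n]}k$ \emph{free} if there is $B\subseteq\binom{[n]}k\setminus F$ such that $B\cup X\in\cQ_n^L$ for all $X\subseteq F$. Then $\log|\cQ_n^L|=\max|F|+o(n^k)$, where the maximum is over free $F$ \cite{DN,Ishigami}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Thyper}]
If the limit above is zero, the first two results show that $\log|\cQ_n^L|/\binom nk$ is admissible. Suppose that it is positive. The free hypergraphs form a class closed under deleting edges and vertices. By the third result, the limit is the Tur\'an density of the family of hypergraphs that are not free. Conversely, if $\cQ$ is defined by a family of forbidden subhypergraphs, then the free hypergraphs are exactly the members of $\cQ$. So every positive Tur\'an density occurs.

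It remains to realize an admissible sequence with $q_n\binom nk/(n\log n)\to\infty$. Choose $\eps\in(0,1)$ with $q_n\le n^{-\eps}$ for large $n$, and put $L:=2k/\eps$ and $D:=\lceil10/\eps\rceil$. For every large $N$ there is a hypergraph $H_N$ on $[N]$, with at least $q_N\binom Nk-1$ edges, in which every set of $m$ vertices spans at most
\begin{equation}\label{hyperhost}
q_N\binom mk+4\Bigl(\sqrt{q_Nm^{k+1}\log N}+m\log N\Bigr)
\end{equation}
edges, and at most $Dm$ edges if $m\le N^{1/L}$.

To see this, take each $k$-set independently with probability $q_N$. The lower bound on the number of edges holds with probability at least $\frac12$. For a given $m$-set, \eqref{hyperhost} fails with probability at most $2N^{-5m}$, by \eqref{tail} with $x=4m\log N$. When $m\le N^{1/L}$, the last condition fails with probability at most $(m^kq_N)^{Dm}\le N^{-5m}$. A union bound gives the claim.

Let $\cQ$ be the class of all subhypergraphs of the hypergraphs $H_N$. It is hereditary, and $\log|\cQ_n^L|\ge q_n\binom nk-1$ for large $n$.

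For the upper bound, the members of $\cQ_n^L$ that come from some $N\ge n^L$ have at most $Dn$ edges, so there are at most $n^{kDn}$ of them. For each $N$ with $n\le N<n^L$ there are at most $N^n$ injections $[n]\to[N]$. The image of each spans at most the number \eqref{hyperhost} of edges, with $m=n$, and $q_N\le q_n$. Consequently,
\[
\log|\cQ_n^L|\le q_n\binom nk+O\Bigl(\sqrt{q_nn^{k+1}\log n}+n\log n\Bigr)=(1+o(1))\,q_n\binom nk. \qedhere
\]
\end{proof}

\end{document}
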